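\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Vol{\operatorname{Vol}}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\per{\operatorname{per}}
\newcommand\FF{\mathcal{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\tG{\widetilde{G}}
\renewcommand\vec[1]{\mathbf{#1}}

\title{A sharp lower bound for flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of lattice points of every flow polytope is at least its Bethe approximation, which is a product of local factors over the vertices and edges of the graph. The bound is optimal: it is the exact growth rate on covers with few short cycles. This extends the theorems of Schrijver and Gurvits on permanents to Kostant partition functions and contingency tables, and gives a corresponding inequality for volumes. As applications, we obtain a product formula that bounds the volume of the $N$th Birkhoff polytope from below and is off by a factor asymptotic to $\sqrt N$, and we find the volume of each of its connected $d$-regular faces up to a factor $e^{o(N)}$ as $d\to\infty$. The proof uses double covers, correlation decay on trees, and random covers.
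\end{abstract}

\maketitle

\section{Introduction}

A flow polytope consists of the nonnegative flows on an acyclic directed graph with a prescribed net flow at each vertex. Examples include transportation polytopes and the Birkhoff polytope with all its faces. For some special graphs the volume is given by a product formula. The best known case is the Chan--Robbins--Yuen polytope \cite{CRY}, whose volume was found by Zeilberger \cite{Zeilberger}. Others come from the Pitman--Stanley graph \cite{PS} and from the caracol graph, studied by Benedetti et al.~\cite{Benedetti} and by Jang and Kim \cite{JK}.

No such formula is known for a general graph, or even for the Birkhoff polytope, and so one looks for estimates that hold for all graphs. Lower bounds were obtained by Barvinok \cite{Barvinok}, by Br\"and\'en, Leake, and Pak \cite{BLP}, by Leake and Morales \cite{LM}, and by Leake and Mohammadi Yekta \cite{LY1}; see also \cite{LY2} for totally unimodular polytopes. These bounds multiply a quantity called the capacity by a correction factor. The model for them is the theory of permanents, where the optimal exponential bound is known by theorems of Schrijver \cite{Schrijver} and Gurvits \cite{Gurvits}. In this paper we find the optimal bound for all flow polytopes. We begin with the definitions needed to state it.

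Let $G$ be a directed graph on $[n+1]=\{1,\dots,n+1\}$ whose edge set $E$ has $m$ elements. Multiple edges are allowed, and every edge $(i,j)$ has $i<j$. We call $n+1$ the \emph{sink}. We do not assume that $G$ is connected unless we say so. Let $E(i)$ be the set of edges incident to $i$, and let $E^\circ$ be the set of edges not incident to the sink. For $i\in[n]$ put
\[
\partial_i f=\sum_{e\text{ leaves }i}f_e-\sum_{e\text{ enters }i}f_e,
\]
and write $\partial f=(\partial_1f,\dots,\partial_nf)$. For $\vec a=(a_1,\dots,a_n)\in\ZZ^n$, the \emph{flow polytope} and the \emph{Kostant partition function} are
\[
\FF_G(\vec a)=\{f\in\RR_{\ge0}^E:\partial f=\vec a\},\qquad
K_G(\vec a)=|\FF_G(\vec a)\cap\ZZ^E|.
\]
If $G$ is connected, we set $\Vol\FF_G(\vec a)=\lim_{t\to\infty}K_G(t\vec a)/t^{m-n}$. The normalized volume used in \cite{Benedetti,JK} is $(m-n)!$ times this number.

A \emph{local flow} at $i\in[n]$ is a vector $x\in\RR_{\ge0}^{E(i)}$ with $\partial_ix=a_i$. A \emph{consistent family} $X$ consists of a random local flow $X_i$ for each $i\in[n]$ such that, for every $e=(i,j)\in E^\circ$, the $e$-coordinates of $X_i$ and $X_j$ have the same distribution. We write $X_e$ for the $e$-coordinate at the tail of $e$. The $X_i$ need not be the restrictions of a single random flow on $G$. If all $X_i$ are integer vectors, we call $X$ \emph{integral} and define its \emph{Bethe entropy} by
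\[
B(X)=\sum_{i=1}^nH(X_i)-\sum_{e\in E^\circ}H(X_e),
\]
where $H$ is the Shannon entropy with natural logarithms. The main theorem of this paper is as follows.

\begin{theorem}\label{thm:main}
For every integral consistent family $X$, we have
\[
K_G(\vec a)\ge e^{B(X)}.
\]
\end{theorem}

Let $\beta_G(\vec a)$ be the maximum of $B(X)$. The number $e^{\beta_G(\vec a)}$ is the \emph{Bethe approximation} of $K_G(\vec a)$.

An \emph{$M$-cover} $\tG$ of $G$ is given by a permutation $\pi_e$ of $[M]$ for each $e\in E^\circ$. Its vertices are the pairs $(i,k)\in[n]\times[M]$ and one sink. An edge $e=(i,j)\in E^\circ$ gives the $M$ edges from $(i,k)$ to $(j,\pi_e(k))$, and an edge from $i$ to the sink gives an edge from each $(i,k)$ to the sink. We give $(i,k)$ the net flow $a_i$ and keep the notation $K_{\tG}(\vec a)$. By a \emph{cycle} we always mean an undirected cycle avoiding the sink, where two parallel edges form a cycle of length $2$. A sequence of $M_k$-covers $G_k$ is \emph{tree-like} if, for each $\ell$, the number of cycles of length $\ell$ in $G_k$ is $o(M_k)$. The next theorem shows that Theorem~\ref{thm:main} is sharp for every $G$ and $\vec a$.

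\begin{theorem}\label{thm:sharp}
Suppose that $K_G(\vec a)>0$. Every $M$-cover $\tG$ satisfies $K_{\tG}(\vec a)\ge e^{M\beta_G(\vec a)}$, and every tree-like sequence of covers satisfies
\[
\lim_{k\to\infty}K_{G_k}(\vec a)^{1/M_k}=e^{\beta_G(\vec a)}.
\]
\end{theorem}

For volumes we use the differential entropy $h$. Since $X_i$ lies in a hyperplane, $h(X_i)$ is computed after deleting one coordinate, and the choice of this coordinate does not matter.

\begin{theorem}\label{thm:vol}
Let $G$ be connected, and let $X$ be a consistent family for which the differential entropies below exist and are finite. Then
\[
\log\Vol\FF_G(\vec a)\ge\sum_{i=1}^nh(X_i)-\sum_{e\in E^\circ}h(X_e).
\]
\end{theorem}

For example, the Birkhoff polytope $\mathcal B_N$ of $N\times N$ doubly stochastic matrices satisfies
\begin{equation}\label{eq:birkhoff}
\Vol\mathcal B_N\ge\frac{(N-1)^{N(N-1)}}{e^{N(N-2)}\,(N-1)!^{2N-1}}\qquad(N\ge2).
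\end{equation}
The ratio of the two sides is asymptotic to $\sqrt N$, whereas the capacity bound in \cite{BLP} loses a factor that is at least exponential in $N$. More generally, for a bipartite graph $G$ let $P_G$ be the polytope of nonnegative edge labelings with sum $1$ at every vertex. If $G$ is simple and has $N$ vertices on each side, then $P_G$ is a face of $\mathcal B_N$.

\begin{theorem}\label{thm:regular}
Let $G$ be a connected simple $d$-regular bipartite graph with $N$ vertices on each side. As $d\to\infty$ we have, uniformly in $N$ and $G$,
\[
(\Vol P_G)^{1/N}=\frac{e^d}{2\pi d^{\,d-1}}\left(1+O\left(\frac{\log d}{\sqrt d}\right)\right).
\]
\end{theorem}

No density or expansion is assumed here. This is the analog for volumes of the estimate $((1+o(1))d/e)^N$ for the number of vertices of $P_G$, which follows from the van der Waerden and Bregman bounds.

Bethe lower bounds were known for permanents \cite{Gurvits}, for log-supermodular binary models \cite{Ruozzi}, and for binary models with real stable local polynomials \cite{SV}. Integer flows take more than two values on an edge, and their generating polynomials are not stable in general. The plan of passing to high girth by double covers is the one used for matchings by Csikv\'ari \cite{Csikvari} and Lelarge \cite{Lelarge}, and the relation between covers and Bethe entropy is due to Vontobel \cite{Vontobel}. The step that makes this plan work for flows is an inequality for double covers with arbitrary edge values. Its proof extends an argument of Csikv\'ari and Imolay \cite{CI} for Eulerian orientations.

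The paper has five further sections. In Section~\ref{sec:double} we prove the inequality for double covers. In Section~\ref{sec:tree} we relax the conservation law and show that all tree-like sequences then have the same growth rate. In Section~\ref{sec:random} we compare this rate with the Bethe entropy and prove Theorems~\ref{thm:main} and \ref{thm:sharp}. Theorem~\ref{thm:vol} is proved in Section~\ref{sec:vol}, and \eqref{eq:birkhoff} and Theorem~\ref{thm:regular} are proved in Section~\ref{sec:birkhoff}.

\section{Double covers}\label{sec:double}

In this section we show that a $2$-cover has at most as many flows as two copies of the graph. We will need this for weighted flows.

A function $w:\ZZ\to\RR_{\ge0}$ is \emph{admissible} if its support is a nonempty finite interval and $w(x)^2\ge w(x-1)w(x+1)$ for all $x$. Such a function satisfies
\begin{equation}\label{eq:lc}
w(p+1)w(q-1)\le w(p)w(q)\qquad(p\ge q).
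\end{equation}
It is classical that a convolution of admissible functions is admissible. Given an admissible weight $w_e$ for each edge, define
\[
Z_G=\sum_{f\in\ZZ^E,\ \partial f=\vec a}\ \prod_{e\in E}w_e(f_e).
\]
The edges of a cover inherit their weights from $G$.

Let $\sigma\in\{1,-1\}^E$ and put
\[
\partial^\sigma_ix=\sum_{e\text{ leaves }i}x_e-\sum_{e\text{ enters }i}\sigma_ex_e\qquad(i\in[n]).
\]
Let $L$ and $\Lambda$ be the kernels of $\partial$ and $\partial^\sigma$ in $\ZZ^E$. For an integer $r\ge0$ let $I(r)=\{-r,-r+2,\dots,r\}$. For $r\in\ZZ_{\ge0}^E$ and $A\in\{L,\Lambda\}$ let
\[
N_A(r)=|\{x\in A: x_e\in I(r_e)\text{ for all }e\in E\}|.
\]
We say that $r$ is \emph{even} if $\sum_{e\in E(i)}r_e$ is even for every $i\in[n]$.

\begin{lemma}\label{lem:signed}
If $r$ is even, then $N_\Lambda(r)\le N_L(r)$.
\end{lemma}
\begin{proof}
Put $u=N_\Lambda(r)$ and $v=N_L(r)$. The edges with $r_e$ odd form a subgraph with even degree at every vertex of $[n]$, and hence also at the sink. An Eulerian orientation of this subgraph gives a vector $x\in L$ with $x_e=\pm1$ on these edges and $x_e=0$ elsewhere. Thus $v\ge1$.

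For $A,A'\in\{L,\Lambda\}$ let $S(A,A')$ be the number of pairs $(p,q)\in A\times A'$ such that
\[
|p_e|+|q_e|\le r_e\quad\text{and}\quad p_e+q_e\equiv r_e\pmod 2\qquad\text{for all }e\in E.
\]
Clearly $S(L,\Lambda)=S(\Lambda,L)$. The two conditions say exactly that $p_e+q_e$ and $p_e-q_e$ lie in $I(r_e)$. If $x,y\in A$ are counted by $N_A(r)$, then $(x\pm y)/2$ are integer vectors and lie in $A$. Hence the map $(p,q)\mapsto(p+q,p-q)$ shows that
\[
S(\Lambda,\Lambda)=u^2,\qquad S(L,L)=v^2.
\]
On the other hand, fixing $q$ and writing $|q|=(|q_e|)_{e\in E}$, we have
\[
S(A,A')=N_A(r)+\sum_{q\in A'\setminus\{0\},\ |q|\le r}N_A(r-|q|).
\]
If $q$ lies in $L$ or in $\Lambda$, then $|q|$ is even, and so is $r-|q|$. By induction on $\sum_er_e$ we may therefore assume that $N_\Lambda(r-|q|)\le N_L(r-|q|)$ in every term of the sum. Taking $A'=\Lambda$ and then $A'=L$, we obtain
\[
u^2-u\le S(L,\Lambda)-v,\qquad S(\Lambda,L)-u\le v^2-v.
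\]
Adding these gives $(u-1)^2\le(v-1)^2$. Since $v\ge1$, it follows that $u\le v$.
\end{proof}

\begin{proposition}\label{prop:double}
For every $2$-cover $\tG$ of $G$, we have $Z_{\tG}\le Z_G^2$.
\end{proposition}
\begin{proof}
Let $\sigma_e=-1$ if $e\in E^\circ$ and $\pi_e$ is the transposition, and let $\sigma_e=1$ otherwise. For an edge $e$ with tail $i$, let $e^1$ and $e^2$ be its lifts with tails $(i,1)$ and $(i,2)$. We encode an integer vector $f$ on the edges of $\tG$ by $s_e=f_{e^1}+f_{e^2}$ and $x_e=f_{e^1}-f_{e^2}$. Adding and subtracting the conservation laws at $(i,1)$ and $(i,2)$ turns them into $\partial s=2\vec a$ and $x\in\Lambda$. Hence
\[
Z_{\tG}=\sum_{\partial s=2\vec a}\ \sum_{\substack{x\in\Lambda\\ x\equiv s\ (\mathrm{mod}\ 2)}}\ \prod_{e\in E}w_e\left(\frac{s_e+x_e}2\right)w_e\left(\frac{s_e-x_e}2\right).
\]
The same formula with $L$ in place of $\Lambda$ gives $Z_G^2$.

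Fix $s$. The factor of $e$ is a finitely supported function of $x_e\in s_e+2\ZZ$. It depends only on $|x_e|$, and it is weakly decreasing in $|x_e|$ by \eqref{eq:lc}. It is therefore a nonnegative combination of the indicator functions of the sets $I(r_e)$ with $r_e\equiv s_e\pmod2$. Thus the inner sums for $Z_{\tG}$ and $Z_G^2$ are $\sum_rc_rN_\Lambda(r)$ and $\sum_rc_rN_L(r)$, with the same coefficients $c_r\ge0$. Each $r$ that occurs is even because $\partial s=2\vec a$, so Lemma~\ref{lem:signed} applies.
\end{proof}

The following lemma is well known, and is also used in \cite{Csikvari}.

\begin{lemma}\label{lem:tower}
There is a tree-like sequence $G=G_0,G_1,G_2,\dots$ in which each graph is a $2$-cover of the previous one.
\end{lemma}
\begin{proof}
If $G$ has no cycle, any sequence of $2$-covers will do. Otherwise, suppose that the shortest cycles of $G$ have length $g$ and that there are $c$ of them. A $2$-cover has no shorter cycle, and its cycles of length $g$ project onto cycles of length $g$. Such a cycle of $G$ has two lifts of length $g$ if the product of the signs $\sigma_e$ along it is $1$, and none otherwise. So the average $2$-cover has $c$ cycles of length $g$. The trivial cover has $2c$, and hence some $2$-cover has fewer than $c$. Repeating this step makes the length of the shortest cycle tend to infinity.
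\end{proof}

\section{Tree-like covers}\label{sec:tree}

In this section we replace the conservation law by a penalty. For $\tau\ge0$ define
\[
Z_G(\tau)=\sum_{f\in\ZZ^E}\ \prod_{e\in E}w_e(f_e)\prod_{i=1}^ne^{-\tau|\partial_if-a_i|}.
\]
This is a finite sum, and it decreases to $Z_G$ as $\tau\to\infty$.

Choose an integer $C$ such that $|\partial_if-a_i|\le C$ in all nonzero terms. Let $G^+$ be the graph obtained from $G$ by adding an edge from each $i\in[n]$ to the sink, with weight $e^{-\tau|y|}$ for $|y|\le C$ and weight $0$ otherwise. This weight is admissible, and $Z_G(\tau)=Z_{G^+}$. The construction commutes with taking covers, so Proposition~\ref{prop:double} also holds for $Z_G(\tau)$.

We need a simple case of a theorem of Efron \cite{Efron}.

\begin{lemma}\label{lem:efron}
Let $u_0,\dots,u_k$ be admissible. For $s$ in the support of their convolution, let $\PP_s$ be the probability measure proportional to $\prod_ju_j(y_j)$ on the integer vectors with $y_0+\dots+y_k=s$. If $\PP_s$ and $\PP_{s+1}$ are both defined, then $\PP_{s+1}(y_j\ge z)\ge\PP_s(y_j\ge z)$ for all $j$ and $z$.
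\end{lemma}
\begin{proof}
Let $R$ be the convolution of the $u_l$ with $l\ne j$. Then $\PP_s(y_j=y)$ is proportional to $u_j(y)R(s-y)$. For $y<y'$, inequality \eqref{eq:lc} gives
\[
R(s+1-y)R(s-y')\le R(s-y)R(s+1-y').
\]
Multiplying by $u_j(y)u_j(y')$ and summing over $y<z\le y'$ gives the claim.
\end{proof}

The next proposition rests on correlation decay on trees. Related uses of log-concavity appear in the work of Leconte, Lelarge, and Massouli\'e \cite{LLM} on belief propagation.

\begin{proposition}\label{prop:local}
For each $\tau\ge0$ there is a number $\Phi(\tau)$ such that every tree-like sequence of covers satisfies
\[
\lim_{k\to\infty}\frac1{M_k}\log Z_{G_k}(\tau)=\Phi(\tau).
\]
\end{proposition}
\begin{proof}
Let $\tG$ be an $M$-cover, and choose $f$ at random with probability proportional to its term in $Z_{\tG}(\tau)$. For a vertex $v$ other than the sink, let $a_v$ be its net flow and put $\varphi_v=|\partial_vf-a_v|\in[0,C]$. Then
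\begin{equation}\label{eq:derivative}
\frac1M\frac{d}{d\tau}\log Z_{\tG}(\tau)=-\frac1M\sum_v\EE\varphi_v.
\end{equation}
The number $Z_{\tG}(0)^{1/M}=\prod_{e\in E}\sum_xw_e(x)$ does not depend on the cover. By bounded convergence, it is enough to show for each fixed $\tau$ that \eqref{eq:derivative} converges to the same limit along all tree-like sequences.

We measure distances in $\tG$ with the sink deleted. Fix $r\ge1$, and suppose that the vertices within distance $r$ of $v$ induce a tree, which we root at $v$. Let $T$ be the set of all edges incident to a vertex of depth less than $r$. Edges to the sink are included in $T$ and regarded as pendant edges. Call an edge of $T$ a \emph{boundary edge} if it meets a vertex of depth $r$.

Condition on the values of $f$ outside $T$. The penalty at a vertex of depth $r$ then becomes a factor $e^{-g_e(f_e)}$ on its boundary edge $e$, where $g_e(x)=\tau|x-c_e|$ for some integer $c_e$. Let $g$ be the sum of $g_e(f_e)$ over all boundary edges. For $0\le\rho\le1$ let $\nu_\rho$ be the probability measure on $\ZZ^T$ proportional to
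\[
e^{-\rho g}\prod_{e\in T}w_e(f_e)\prod_{v'\text{ of depth}<r}e^{-\tau\varphi_{v'}}.
\]
The conditional distribution of $f$ on $T$ is $\nu_1$. The number $\EE_{\nu_0}\varphi_v$ depends only on $r$ and on the vertex $i$ of $G$ covered by $v$, and we denote it by $\gamma_{i,r}$. We compare these two measures using
\begin{equation}\label{eq:cov}
\frac{d}{d\rho}\EE_{\nu_\rho}\varphi_v=-\Cov_{\nu_\rho}(\varphi_v,g).
\end{equation}

Let $\Delta$ be the largest degree of a vertex in $[n]$, and let $b$ be the largest diameter of the support of a weight $w_e$. Changing one value $f_e$ within the support of $w_e$ multiplies $\nu_\rho(f)$ by at most $\kappa=e^{2\tau b}\max w_e(x)/w_e(x')$, where the maximum is over all $e$ and all $x,x'$ in the support of $w_e$. Hence any allowed assignment of values to at most $\Delta$ edges has probability at least
\[
\delta=((b+1)\kappa)^{-\Delta},
\]
even after conditioning on the values of any other edges.

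Fix $\rho$. For $e\in T$ let $U_e(x)$ be the expectation under $\nu_\rho$, given $f_e=x$, of the sum of $g_{e'}(f_{e'})$ over the boundary edges $e'$ equal to or below $e$. Write $\Lip(U_e)$ for its Lipschitz constant on the support of $w_e$. We have $\Lip(U_e)\le\tau$ for a boundary edge and $U_e=0$ for an edge to the sink. For any other edge $e$, let $v'$ be its lower end and let $e_1,\dots,e_k$ be the remaining edges at $v'$. We claim that
\begin{equation}\label{eq:contract}
\Lip(U_e)\le(1-\delta)\max_j\Lip(U_{e_j}),
\end{equation}
where an empty maximum is $0$.

Put $y_j=f_{e_j}$ if $e_j$ leaves $v'$ and $y_j=-f_{e_j}$ if it enters $v'$, and put $y_0=a_{v'}-\partial_{v'}f$. Given $f_e=x$, the vector $(y_0,\dots,y_k)$ has the distribution $\PP_s$ of Lemma~\ref{lem:efron} with $s=a_{v'}\pm x$, the sign depending on the direction of $e$. Here $u_0(y)=e^{-\tau|y|}$ for $|y|\le C$, and $u_j$ is the total weight of $e_j$ and everything below it, as a function of $y_j$. The $u_j$ are admissible by induction from the leaves, since they are built from admissible functions by shifts, reflections, convolutions, and nonzero products. Since $T$ is a tree,
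\[
U_e(x)=\sum_{j=1}^k\EE_sU_{e_j}(\pm y_j).
\]

Suppose that $s$ and $s+1$ both correspond to points in the support of $w_e$, and put $\varepsilon_j=\EE_{s+1}y_j-\EE_sy_j$. Then $\varepsilon_0+\dots+\varepsilon_k=1$. By Lemma~\ref{lem:efron}, the two distributions of $y_j$ can be coupled monotonically. So $\varepsilon_j\ge0$, and the $j$th term in the formula for $U_e$ changes by at most $\varepsilon_j\Lip(U_{e_j})$ when $s$ is replaced by $s+1$. Moreover, all terms in
\[
\varepsilon_0=\sum_{z\in\ZZ}\bigl(\PP_{s+1}(y_0\ge z)-\PP_s(y_0\ge z)\bigr)
\]
are nonnegative. The term with $z=s+1-\sum_{j\ge1}\min y_j$ is the probability under $\PP_{s+1}$ that $y_1,\dots,y_k$ all take their smallest values. Therefore $\varepsilon_0\ge\delta$, which proves \eqref{eq:contract}.

It follows that $\Lip(U_e)\le\tau(1-\delta)^{r-1}$ for every edge $e$ at $v$. The function $\varphi_v$ depends only on these edges, and the conditional expectation of $g$ given their values is the sum of the corresponding $U_e(f_e)$. Integrating \eqref{eq:cov} over $\rho$ and then averaging over the values outside $T$, we get
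\[
|\EE\varphi_v-\gamma_{i,r}|\le C\Delta b\tau(1-\delta)^{r-1}.
\]

If the vertices within distance $r$ of $v$ do not induce a tree, they contain a cycle of length at most $2r+1$. Since the degrees are bounded, this happens for only $o(M_k)$ vertices in a tree-like sequence. Thus, for every $r$, all limit points of \eqref{eq:derivative} along all tree-like sequences are within $nC\Delta b\tau(1-\delta)^{r-1}$ of $-\sum_i\gamma_{i,r}$. Letting $r\to\infty$ shows that they coincide.
\end{proof}

\begin{corollary}\label{cor:phi}
We have $\log Z_G(\tau)\ge\Phi(\tau)$.
\end{corollary}
\begin{proof}
For the sequence in Lemma~\ref{lem:tower}, the numbers $2^{-k}\log Z_{G_k}(\tau)$ are weakly decreasing by Proposition~\ref{prop:double}, and they tend to $\Phi(\tau)$ by Proposition~\ref{prop:local}.
\end{proof}

\section{Random covers}\label{sec:random}

In this section we prove weighted versions of Theorems~\ref{thm:main} and \ref{thm:sharp}.

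In the weighted setting, a local flow at $i$ is an integer vector $x$ with $\partial_ix=a_i$ and $w_e(x_e)>0$ for all $e\in E(i)$. There are finitely many local flows, and the distributions of the consistent families form a rational polytope. We assume that this polytope is nonempty. Let $\beta_w$ be the maximum on it of the continuous function
\[
B_w(X)=B(X)+\sum_{e\in E}\EE\log w_e(X_e).
\]
Let $\beta^+(\tau)$ be the corresponding maximum for the weighted graph $G^+$.

A flow on an $M$-cover gives, for each $i\in[n]$, a sequence of $M$ local flows at $i$. The empirical distributions of these sequences form a consistent family, which we call the \emph{type} of the flow. The following count is due to Vontobel \cite{Vontobel}.

\begin{lemma}\label{lem:type}
Let $X$ be a consistent family all of whose probabilities are multiples of $1/M$. The total weight of the flows of type $X$, averaged over all $M$-covers, is
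\[
\exp\bigl(MB_w(X)+O(\log M)\bigr),
\]
uniformly in $X$.
\end{lemma}
\begin{proof}
Let $\mu_i$ and $\mu_e$ be the distributions of $X_i$ and $X_e$. The sequence of local flows at $i$ can be chosen in $M!/\prod_x(M\mu_i(x))!$ ways. Such sequences define a flow on a cover if and only if each $\pi_e$ matches equal values. This holds for a fraction $\prod_x(M\mu_e(x))!/M!$ of the permutations $\pi_e$. Every flow of type $X$ has weight $\exp(M\sum_e\EE\log w_e(X_e))$. The lemma now follows from Stirling's formula.
\end{proof}

\begin{lemma}\label{lem:sandwich}
We have $\beta_w\le\Phi(\tau)\le\beta^+(\tau)$.
\end{lemma}
\begin{proof}
For the first inequality it suffices, by continuity, to show that $B_w(X)\le\Phi(\tau)$ when $X$ has rational probabilities. Let $\eta$ be the smallest nonzero probability of a value of any $X_e$, and let $M$ run through the multiples of a common denominator. Choose uniformly at random a pair consisting of an $M$-cover and a flow of type $X$ on it.

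Given the sequences of local flows, the permutations $\pi_e$ are independent. Each is a union of independent uniform bijections between sets of size at least $\eta M$. Hence any $\ell$ prescribed edges are all present with probability at most $(\eta M-\ell)^{-\ell}$. For fixed $\ell$ there are $O(M^\ell)$ possible cycles of length $\ell$, so the expected number of such cycles is bounded. Call a cover \emph{good} if it has at most $\sqrt M$ cycles of length at most $\ell_M$. If $\ell_M\to\infty$ slowly enough, Markov's inequality shows that the cover is good in at least half of the pairs, for all large $M$.

Consequently, some good cover carries at least half of the average number of flows of type $X$. By Lemma~\ref{lem:type}, this cover satisfies
\[
Z_{\tG}(\tau)\ge Z_{\tG}\ge\exp\bigl(MB_w(X)-O(\log M)\bigr).
\]
Good covers form a tree-like sequence, so $\Phi(\tau)\ge B_w(X)$.

For the second inequality, choose an $M$-cover uniformly at random. By the same estimate with $\eta=1$, it is good with probability at least $1/2$. We apply Lemma~\ref{lem:type} to $G^+$. Since there are only $M^{O(1)}$ types, the average of $Z_{\tG}(\tau)$ is at most $\exp(M\beta^+(\tau)+O(\log M))$. Some good cover has at most twice this average, and therefore $\Phi(\tau)\le\beta^+(\tau)$.
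\end{proof}

\begin{theorem}\label{thm:weighted}
For admissible weights we have $Z_G\ge e^{\beta_w}$. Moreover, $Z_{\tG}\ge e^{M\beta_w}$ for every $M$-cover, and $Z_{G_k}^{1/M_k}\to e^{\beta_w}$ for every tree-like sequence.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:phi} and Lemma~\ref{lem:sandwich}, we have $\log Z_G(\tau)\ge\beta_w$ for all $\tau$. Letting $\tau\to\infty$ gives the first statement. A consistent family on $G$ lifts to one on $\tG$, and this multiplies $B_w$ by $M$. So the second statement follows from the first, applied to $\tG$.

For a tree-like sequence we have
\[
\limsup_{k\to\infty}\frac1{M_k}\log Z_{G_k}\le\Phi(\tau)\le\beta^+(\tau).
\]
Let $X^\tau$ be a consistent family on $G^+$ that attains $\beta^+(\tau)$, and let $D(X^\tau)$ be the sum of $\EE|X^\tau_e|$ over the $n$ added edges. Then
\[
\beta_w\le\beta^+(\tau)=B_0(X^\tau)-\tau D(X^\tau),
\]
where $B_0$ is a continuous function on a compact polytope, and neither depends on $\tau$. Hence $D(X^\tau)\to0$ as $\tau\to\infty$. Along a subsequence, $X^\tau$ converges to a family $X$ that vanishes on the added edges. This is a consistent family on $G$, and $B_0(X)=B_w(X)\le\beta_w$. Since $\beta^+(\tau)\le B_0(X^\tau)$, we obtain $\inf_\tau\beta^+(\tau)\le\beta_w$, which proves the last statement.
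\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:sharp}]
In a nonnegative local flow at $i$, the value on an outgoing edge is at most $a_i$ plus the sum of the values on the incoming edges. By induction on $i$, there is an integer $b$ that bounds all values in all consistent families, and in all nonnegative flows on all covers of $G$. Both theorems now follow from Theorem~\ref{thm:weighted} by taking each $w_e$ to be the indicator function of $\{0,1,\dots,b\}$.
\end{proof}

\begin{remark}
If $G$ has no cycle avoiding the sink, then the constant sequence $G,G,\dots$ is tree-like, and so $K_G(\vec a)=e^{\beta_G(\vec a)}$. This is the case for the Pitman--Stanley graph.
\end{remark}

\begin{remark}
Consider any general lower bound for $K_G(\vec a)$ whose value on an $M$-cover is the $M$th power of its value on $G$. By Theorem~\ref{thm:sharp}, it never exceeds $e^{\beta_G(\vec a)}$. The capacity
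\[
\max_{f\in\FF_G(\vec a)}\ \prod_{e\in E}\frac{(f_e+1)^{f_e+1}}{f_e^{f_e}}
\]
behaves in this way under covers, because each factor is log-concave in $f_e$. Thus Theorem~\ref{thm:main} is at least as strong as every bound that multiplies the capacity by one factor for each $i\in[n]$ depending only on $a_i$ and the degrees of $i$.
\end{remark}

\begin{remark}
Let $A$ be a positive square matrix. Take the complete bipartite graph together with an isolated sink, with net flows $1$ and $-1$ on the two sides and weights $w_{ij}(0)=1$, $w_{ij}(1)=A_{ij}$. Consistent families correspond to doubly stochastic matrices $x$, and Theorem~\ref{thm:weighted} becomes the inequality of Gurvits \cite{Gurvits}:
\[
\per A\ge\prod_{i,j}(A_{ij}/x_{ij})^{x_{ij}}(1-x_{ij})^{1-x_{ij}}.
\]
\end{remark}

\section{Volumes}\label{sec:vol}

In this section we pass from lattice points to volumes. The point is to round a consistent family without destroying its consistency.

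\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Let $t$ be a positive integer. Fix $i\in[n]$, and list the edges at $i$ as $e_1,\dots,e_{d_i}$. Let $\epsilon_j=1$ if $e_j$ leaves $i$, and $\epsilon_j=-1$ otherwise. Write $x_j$ for the $e_j$-coordinate of $X_i$ and put $S_j=t(\epsilon_1x_1+\dots+\epsilon_jx_j)$, so that $S_0=0$ and $S_{d_i}=ta_i$. Let $U$ be uniform on $[0,1)$ and independent of $X_i$. Define $Y_i$ to be the vector with coordinates
\[
y_j=\epsilon_j\bigl(\lfloor S_j+U\rfloor-\lfloor S_{j-1}+U\rfloor\bigr).
\]
Then $\partial_iY_i=ta_i$. Given $X_i$, the number $y_j$ is $\lfloor tx_j\rfloor$ or $\lceil tx_j\rceil$ and has mean $tx_j$. So $y_j\ge0$, and its distribution is determined by that of $x_j$. Hence $Y$ is an integral consistent family for the net flow $t\vec a$.

The vector $Y_i$ determines $\lfloor S_j+U\rfloor$ for $1\le j<d_i$. By Jensen's inequality, the entropy of the integer part of a bounded random vector is at least its differential entropy. Therefore
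\[
H(Y_i)\ge H(Y_i\mid U)\ge h(S_1,\dots,S_{d_i-1})=h(X_i)+(d_i-1)\log t.
\]

Now let $e\in E^\circ$, and let $U'$ be another independent uniform variable on $[0,1)$. The variable $(Y_e+U')/t$ has differential entropy $H(Y_e)-\log t$. It stays in a fixed bounded interval and converges in distribution to $X_e$ as $t\to\infty$. On a bounded interval, differential entropy is upper semicontinuous under convergence in distribution; this is the standard lower semicontinuity of relative entropy. Hence
\[
H(Y_e)\le h(X_e)+\log t+o(1).
\]
Since $\sum_{i=1}^n(d_i-1)-|E^\circ|=m-n$, Theorem~\ref{thm:main} gives
\[
\log K_G(t\vec a)\ge(m-n)\log t+\sum_{i=1}^nh(X_i)-\sum_{e\in E^\circ}h(X_e)-o(1).
\]
Letting $t\to\infty$ finishes the proof.
\end{proof}

We will also need an elementary bound in the opposite direction.

\begin{lemma}\label{lem:volupper}
If $G$ is connected, then $t^{m-n}\Vol\FF_G(\vec a)\le K_G(t\vec a)$ for every positive integer $t$.
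\end{lemma}
\begin{proof}
Let $z$ be uniform in a fundamental domain for the lattice $L$ in the real kernel of $\partial$. The left-hand side is the expected number of $f\in\ZZ^E$ with $\partial f=t\vec a$ and $f\ge z$. The incidence matrix of $G$ is totally unimodular, so there is $z'\in L$ with $\lfloor z\rfloor\le z'\le\lceil z\rceil$. The map $f\mapsto f-z'$ sends these vectors $f$ injectively to lattice points of $\FF_G(t\vec a)$.
\end{proof}

\section{Faces of the Birkhoff polytope}\label{sec:birkhoff}

In this section $G$ is a bipartite graph with edges directed from $\{1,\dots,N\}$ to $\{N+1,\dots,2N\}$. Then $P_G=\FF_G(1^N,(-1)^{N-1})$, where exponents denote repeated entries.

\subsection{Lower bounds}
Schrijver \cite{Schrijver} proved that if $G$ is $d$-regular, then $P_G$ has at least $((d-1)^{d-1}/d^{d-2})^N$ lattice points, and the base is best possible. We first find the best base for every dilate of $P_G$. Let
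\[
\lambda(d,t)=\max_Y\ \exp\Bigl(2H(Y)-\sum_{j=1}^dH(Y_j)\Bigr),
\]
where $Y=(Y_1,\dots,Y_d)$ runs over the random vectors of nonnegative integers with sum $t$. For $t=1$, the uniform distribution gives Schrijver's constant.

\begin{corollary}
If $G$ is $d$-regular, then $tP_G$ has at least $\lambda(d,t)^N$ lattice points. For all positive integers $d$ and $t$, the base $\lambda(d,t)$ is best possible.
\end{corollary}
\begin{proof}
Consider the graph with $d$ parallel edges $(1,2)$ and an isolated sink, with net flow $(t,-t)$. By K\H{o}nig's edge coloring theorem, its $N$-covers are, apart from the sink, exactly the $d$-regular bipartite graphs with $N$ vertices on each side. In a consistent family we may replace both $X_1$ and $X_2$ by the one with the larger entropy. So the Bethe approximation is $\lambda(d,t)$, and Theorem~\ref{thm:sharp} gives the result.
\end{proof}

For volumes, Dirichlet distributions give explicit consistent families. The Dirichlet distribution with positive parameters $\alpha_1,\dots,\alpha_k$ has density proportional to $\prod_jx_j^{\alpha_j-1}$ on the standard simplex. With $s=\alpha_1+\dots+\alpha_k$ and $\psi=\Gamma'/\Gamma$, its differential entropy is
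\[
D(\alpha_1,\dots,\alpha_k)=\sum_{j=1}^k\log\Gamma(\alpha_j)-\log\Gamma(s)+\sum_{j=1}^k(\alpha_j-1)\bigl(\psi(s)-\psi(\alpha_j)\bigr).
\]

\begin{proposition}\label{prop:dirichlet}
Let $G$ be connected with all degrees at least $2$. Let $\alpha$ be a positive edge labeling with the same sum $s$ at every vertex. Then
\[
\log\Vol P_G\ge\sum_{i=1}^{2N-1}D(\alpha_e:e\in E(i))-\sum_{e\in E^\circ}D(\alpha_e,s-\alpha_e).
\]
In particular, if $G$ is $d$-regular, then
\begin{equation}\label{eq:regular}
\Vol P_G\ge\frac{\bigl((d-1)e^{-(d-2)/(d-1)}\bigr)^{d(N-1)}}{(d-1)!^{2N-1}}.
\end{equation}
\end{proposition}
\begin{proof}
Let $X_i$ have the Dirichlet distribution with parameters $\alpha_e$ for $e\in E(i)$. Its $e$-coordinate has the beta distribution with parameters $\alpha_e$ and $s-\alpha_e$, which is the same at both ends of $e$. So $X$ is consistent and Theorem~\ref{thm:vol} applies. For \eqref{eq:regular}, take $\alpha_e=1$ for all $e$. Then $|E^\circ|=d(N-1)$ and
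\[
D(1^d)=-\log(d-1)!,\qquad D(1,d-1)=\frac{d-2}{d-1}-\log(d-1).\qedhere
\]
\end{proof}

The case $d=N$ of \eqref{eq:regular} is \eqref{eq:birkhoff}. In our normalization, the asymptotic formula of Canfield and McKay \cite{CM} reads
\[
\Vol\mathcal B_N\sim\frac{e^{N^2+1/3}}{(2\pi)^{N-1/2}N^{N(N-1)}}.
\]
By Stirling's series, the logarithm of the right-hand side of \eqref{eq:birkhoff} is
\[
N^2+\tfrac13-\left(N-\tfrac12\right)\log(2\pi)-\left(N^2-N+\tfrac12\right)\log N+o(1).
\]
Thus the ratio of the two sides of \eqref{eq:birkhoff} is asymptotic to $\sqrt N$, as stated in the introduction.

\subsection{A matching upper bound}
We use Finner's inequality \cite{Finner} in the following form. Let $A_1,\dots,A_N$ be nonnegative functions of independent random variables, and suppose that each variable occurs in $d$ of the functions. Then
\begin{equation}\label{eq:finner}
\EE\prod_{j=1}^NA_j\le\prod_{j=1}^N(\EE A_j^d)^{1/d}.
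\end{equation}
It reduces the problem to the complete bipartite graph, as in the work of Galvin and Tetali \cite{GT} on graph homomorphisms. That case is handled by the next lemma. Put
\[
\omega^2=d^2(d^2+1),\qquad \phi(x,y)=\bigl(1+\omega^2|e^{\mathrm ix}-e^{\mathrm iy}|^2\bigr)^{-1/2}.
\]

\begin{lemma}\label{lem:integral}
Let $\theta_1,\dots,\theta_{2d}$ be independent and uniform on $[0,2\pi)$, and let
\[
Q=\EE\prod_{i\le d<j}\phi(\theta_i,\theta_j).
\]
Then, as $d\to\infty$,
\[
Q^{1/d}\le\frac{1+O(d^{-1/2}\log d)}{2\pi d\omega^2}.
\]
\end{lemma}
\begin{proof}
We have $\log(1+u)=\int_0^\infty(1-e^{-su})e^{-s}s^{-1}\,ds$, and Gaussian kernels are positive definite. By Schoenberg's embedding theorem, there is therefore a map $\Psi$ from the circle to a real Hilbert space such that $-\log\phi(x,y)=\|\Psi(x)-\Psi(y)\|^2$. Put $p_i=\Psi(\theta_i)$, and let $c$ be the centroid of $p_1,\dots,p_{2d}$. Then
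\[
\sum_{i\le d<j}\|p_i-p_j\|^2=d\sum_{i=1}^{2d}\|p_i-c\|^2+2\Bigl\|\sum_{i\le d}(p_i-c)\Bigr\|^2\ge d\sum_{i=1}^{2d}\|p_i-c\|^2.
\]

We approximate $c$ by sampling, as in Maurey's method. Let $k=\lceil\sqrt d\,\rceil$. For a $k$-subset $S$ of $[2d]$, let $c_S$ be the centroid of the $p_i$ with $i\in S$. The average of $\|c_S-c\|^2$ over all $S$ is at most $\frac1{2dk}\sum_i\|p_i-c\|^2$. Hence some $S$ satisfies
\[
\sum_i\|p_i-c_S\|^2=\sum_i\|p_i-c\|^2+2d\|c_S-c\|^2\le\Bigl(1+\frac1k\Bigr)\sum_i\|p_i-c\|^2.
\]
With $d'=dk/(k+1)$, this gives
\[
\prod_{i\le d<j}\phi(\theta_i,\theta_j)\le\sum_S\prod_{i\notin S}e^{-d'\|p_i-c_S\|^2}.
\]
Integrating first over the $\theta_i$ with $i\notin S$, we obtain
\begin{equation}\label{eq:J}
Q\le(2d)^kJ^{2d-k},\qquad\text{where}\quad J=\sup_p\EE e^{-d'\|\Psi(\theta_1)-p\|^2}
\end{equation}
and the supremum is over the whole Hilbert space.

Fix $p$ and $0\le u\le1$. If both $\|\Psi(x)-p\|^2$ and $\|\Psi(y)-p\|^2$ are at most $u$, then $-\log\phi(x,y)\le4u$, and so
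\[
|e^{\mathrm ix}-e^{\mathrm iy}|\le\omega^{-1}\sqrt{e^{8u}-1}\le\omega^{-1}e^{4u}\sqrt{8u}.
\]
The right-hand side is $O(d^{-2})$. Hence all such $x$ lie in an arc of length at most $(1+O(1/d))\,\omega^{-1}e^{4u}\sqrt{8u}$. It follows that
\[
J\le e^{-d'}+\frac{1+O(1/d)}{2\pi\omega}\int_0^\infty d'e^{-(d'-4)u}\sqrt{8u}\,du=\frac{1+O(d^{-1/2})}{\omega\sqrt{2\pi d}}.
\]
Substituting this in \eqref{eq:J} and using $\log\omega=O(\log d)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Stirling's formula, the logarithm of the right-hand side of \eqref{eq:regular} is
\[
N\left(\log\frac{e^d}{2\pi d^{\,d-1}}+O\left(\frac1d\right)\right)+O(\log d).
\]
Since $G$ is simple, we have $N\ge d$, and the lower bound follows.

For the upper bound, let $t=d^3$ and let $K$ be the number of lattice points of $tP_G$. Label the $Nd$ edges independently, giving the label $x\ge0$ probability $(1-q)q^x$, where $q=d^2/(d^2+1)$. The probability that the labels sum to $t$ at every vertex is $K(1-q)^{Nd}q^{Nt}$. The characteristic function of a label has absolute value $\phi(x,y)$ at the point $x-y$. Let $\theta_1,\dots,\theta_{2N}$ be independent uniform angles. Fourier inversion gives
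\[
K(1-q)^{Nd}q^{Nt}\le\EE\prod_{(i,j)\in E}\phi(\theta_i,\theta_j)=\EE\prod_{j=N+1}^{2N}A_j,
\]
where $A_j$ is the average over $\theta_j$ of the product of the $d$ factors at $j$. Each of $\theta_1,\dots,\theta_N$ occurs in $d$ of the functions $A_j$, and $\EE A_j^d=Q$ because $j$ has $d$ distinct neighbors. By \eqref{eq:finner},
\[
K\le(1-q)^{-Nd}q^{-Nt}Q^{N/d}\le\bigl(d^{2d}e^{1/d}\cdot e^d\cdot Q^{1/d}\bigr)^N.
\]
Here $m-n=Nd-2N+1$, so Lemma~\ref{lem:volupper} gives $\Vol P_G\le K/d^{3N(d-2)}$. Using Lemma~\ref{lem:integral} and $\omega^2\ge d^4$, we conclude that
\[
(\Vol P_G)^{1/N}\le\frac{d^{2d}e^d}{2\pi d^5\,d^{3d-6}}\left(1+O\left(\frac{\log d}{\sqrt d}\right)\right)=\frac{e^d}{2\pi d^{\,d-1}}\left(1+O\left(\frac{\log d}{\sqrt d}\right)\right).\qedhere
\]
\end{proof}

\end{document}
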